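\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\setenumerate{label=\alph*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\dt}{\Delta t}
\newcommand{\abs}[1]{\lvert #1\rvert}
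\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{On Global Stability of Second Order Modified Patankar--Runge--Kutta Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modified Patankar--Runge--Kutta (MPRK) schemes are positive and conservative for all time step sizes, but they generate nonlinear iterations even for linear problems. The existing stability theory covers only initial values close to a steady state. Izgin, Kopecz, Meister and Schilling conjectured that the stability is global whenever the Runge--Kutta parameters are nonnegative. We prove this conjecture for the original second order scheme MPRK22(1). For every positive and conservative linear system of any size, every step size and every positive initial value, its iterates converge geometrically to the steady state of the initial value problem. In a weighted Euclidean norm, the distance to a positive steady state never exceeds $\sqrt{29}/5<1.08$ times the initial distance. We also show that the conjecture is false in general. The MPRK22($\alpha$) scheme, $\alpha\geq\frac12$, converges globally for all $2\times2$ systems and all step sizes if and only if $\alpha=\frac12$ or $\alpha\geq(\sqrt5-1)/2$.
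\end{abstract}

\section{Introduction}\label{sec:intro}

A linear time integration method that preserves positivity for all step sizes is at most first order accurate \cite{BC78}. Modified Patankar--Runge--Kutta (MPRK) schemes avoid this barrier by means of solution dependent weights. They were introduced for production-destruction systems (PDS) by Burchard, Deleersnijder and Meister \cite{BDM03}. Kopecz and Meister \cite{KM18} extended the second order method of \cite{BDM03} to the family MPRK22($\alpha$), whose Runge--Kutta parameters are nonnegative exactly for $\alpha\geq\frac12$. The original method is MPRK22(1).

The stability of these schemes is tested on positive and conservative linear PDS
\begin{equation}\label{eq:lin}
\by'=\bA\by,\qquad \bA=(a_{ij})\in\R^{N\times N},\qquad a_{ij}\geq0\ \text{ for } i\neq j,\qquad \bone^T\bA=\bzero,
\end{equation}
where $\bone=(1,\dots,1)^T$ and the production and destruction terms are $p_{ij}(\by)=d_{ji}(\by)=a_{ij}y_j$ for $i\ne j$. As $\bA$ generates a finite Markov chain, the limit $\bP=\lim_{t\to\infty}e^{t\bA}$ exists and is the projection onto $\ker\bA$ along $\im\bA$. The solution starting at $\by^0$ thus tends to the steady state $\bP\by^0$. For $N=2$ we have
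\begin{equation}\label{eq:2x2}
\by'=\begin{pmatrix}-a&b\\a&-b\end{pmatrix}\by,\qquad a,b\geq0.
\end{equation}

Applied to \eqref{eq:lin} with step size $\dt>0$, the MPRK22($\alpha$) scheme with $\alpha\geq\frac12$ reads
\begin{equation}\label{eq:scheme}
\by^{(2)}=\by^n+\alpha\dt\bA\by^{(2)},\qquad
\by^{n+1}=\by^n+\dt\bA\bD\by^{n+1},\qquad \bD=\diag\bigl(\tau(y_i^n/y_i^{(2)})\bigr),
\end{equation}
where
\begin{equation}\label{eq:tau}
\tau(r)=\Bigl(1-\frac1{2\alpha}\Bigr)r^{\frac1\alpha}+\frac1{2\alpha}r^{\frac1\alpha-1},
\end{equation}
see \cite[Section~3]{IKM22a}. We write $\by^{n+1}=\bg(\by^n)$. The map $\bg\colon\R^N_{>0}\to\R^N_{>0}$ is smooth and homogeneous of degree one. It fixes all positive steady states, and $\bg(\by)-\by\in\im\bA$.

The stability analysis of $\bg$ began with the work of Izgin, Kopecz and Meister \cite{IKM22a}. Their main result \cite[Theorem~2.9]{IKM22a} concerns positive and conservative $\mathcal C^2$-maps in two dimensions with a ray of fixed points. If the nontrivial eigenvalue $R$ of the Jacobian at a fixed point satisfies $\abs R<1$, then this fixed point is Lyapunov stable and attracts all \emph{sufficiently close} initial values of the same mass. They verified $\abs R<1$ for MPRK22($\alpha$) applied to \eqref{eq:2x2}, for all $\alpha\geq\frac12$ and $\dt>0$. In \cite{IKM22b} they extended the criterion and its application to arbitrary $N$. The theory has since been used for many other positive schemes \cite{HIKMS23,IO23,IKMM23}, see \cite{Izgin24} for a unified account.

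These results give no information on the size of the basin of attraction. In experiments, some schemes with negative Runge--Kutta parameters turned out to be only locally stable \cite{TOR22,IO23,IKMS23}. Izgin, Kopecz, Meister and Schilling \cite{IKMS23} conjectured that this cannot happen for nonnegative parameters, and they reported numerical evidence for MPRK22($\alpha$) with $\alpha\geq\frac12$. We know of no earlier proof of global convergence for any of these schemes, even for \eqref{eq:2x2} with $a,b>0$, and of no earlier counterexample.

We obtain two results. Theorem~\ref{thm:main} proves the conjecture for MPRK22(1), without any restriction on $N$, $\bA$, $\dt$ or $\by^0>\bzero$. It rests on an explicit Lyapunov function and yields a stability constant that is independent of all these data. Theorem~\ref{thm:2d} decides the conjecture on the test problem \eqref{eq:2x2} of \cite{IKM22a} for every $\alpha\geq\frac12$. It fails precisely for $\frac12<\alpha<(\sqrt5-1)/2$.

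The paper is organized as follows. Section~\ref{sec:general} provides two tools for general positive and conservative schemes. Section~\ref{sec:one} treats MPRK22(1) in arbitrary dimension, and Section~\ref{sec:two} treats the whole family in two dimensions. An explicit example is given in Section~\ref{sec:example}.

\section{Global stability of positive and conservative time integration schemes}\label{sec:general}

Inequalities between vectors are understood componentwise, and so is the positive part $t_+=\max\{t,0\}$.

\begin{defn}
Let $\by^{n+1}=\bg(\by^n)$ be a positive scheme applied to \eqref{eq:lin} with a fixed step size.
\begin{enumerate}
\item A fixed point $\by^*$ is \emph{Lyapunov stable} if for each $\epsilon>0$ there is a $\delta>0$ such that $\norm{\by^0-\by^*}<\delta$ implies $\sup_n\norm{\by^n-\by^*}<\epsilon$.
\item The scheme is \emph{globally convergent} if $\by^n\to\bP\by^0$ for every $\by^0>\bzero$.
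\end{enumerate}
\end{defn}

\subsection{A dissipation inequality}

Suppose that \eqref{eq:lin} has a steady state $\by^*>\bzero$. We measure all vectors relative to $\by^*$ and set
\begin{equation}\label{eq:L}
\bL=(\ell_{ij})=\dt\diag(\by^*)^{-1}\bA\diag(\by^*),\qquad \langle\bu,\bw\rangle=\sum_{i=1}^Ny_i^*u_iw_i .
\end{equation}
Then $\ell_{ij}\geq0$ for $i\neq j$, $\bL\bone=\bzero$ and $\langle\bone,\bL\bu\rangle=0$ for all $\bu$. Consequently,
\[
(\bL\bu)_i=\sum_{j\neq i}\ell_{ij}(u_j-u_i),\qquad
\mathcal E(\bu):=-\langle\bu,\bL\bu\rangle=\frac12\sum_{i\neq j}y_i^*\ell_{ij}(u_j-u_i)^2\geq0 .
\]
The next lemma contains the discrete maximum principle and the convexity argument behind the $H$-theorem for Markov chains \cite{Mor63}. Both are classical. We apply the second one to two vectors at once.

\begin{lem}\label{lem:tools}
\begin{enumerate}
\item If $\bD$ is diagonal with positive diagonal entries, then $(\bD-\bL)\bv\geq\bzero$ implies $\bv\geq\bzero$.
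\item Let $G$ be a convex $\mathcal C^1$-function on a convex set containing the points $(u_i,w_i)$, $i=1,\dots,N$. Then
\[
\sum_{i=1}^Ny_i^*\bigl(\partial_uG(u_i,w_i)(\bL\bu)_i+\partial_wG(u_i,w_i)(\bL\bw)_i\bigr)\leq0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $v_i$ is a smallest component of $\bv$, then $(\bL\bv)_i\geq0$ and hence $(\bD\bv)_i\geq0$. This proves a). In b), convexity bounds the $i$th bracket by $\sum_{j\neq i}\ell_{ij}(G_j-G_i)=(\bL\mathbf G)_i$, where $G_i=G(u_i,w_i)$. The claim follows from $\langle\bone,\bL\mathbf G\rangle=0$.
\end{proof}

\subsection{A criterion in two dimensions}

For $N=2$, a conservative scheme acts on line segments. The global counterpart of \cite[Theorem~2.9]{IKM22a} is therefore a variant of Coppel's theorem on interval maps without period two \cite{Cop55}. Since our interval is not compact, we include a proof.

\begin{thm}\label{thm:coppel}
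Let $\bg\colon\R^2_{>0}\to\R^2_{>0}$ be continuous with $\norm{\bg(\by)}_1=\norm\by_1$. Let $\by^*$ be a fixed point at which $\bg$ is differentiable, and assume that the eigenvalue $R$ of the Jacobian belonging to $\bar\by=(1,-1)^T$ satisfies $\abs R<1$. Set $\mathcal S=\{\by>\bzero\mid\norm\by_1=\norm{\by^*}_1\}$. Then $\by^n\to\by^*$ for all $\by^0\in\mathcal S$ if and only if $\bg\circ\bg$ has no fixed point in $\mathcal S\setminus\{\by^*\}$.
\end{thm}
\begin{proof}
Necessity is clear. For sufficiency, define $\varphi$ on $(-y_1^*,y_2^*)$ by $\bg(\by^*+s\bar\by)=\by^*+\varphi(s)\bar\by$, so that $\varphi(0)=0$ and $\varphi'(0)=R$. The functions $\varphi(s)-s$ and $\varphi(\varphi(s))-s$ vanish only at $0$. Since $\abs R<1$, both are negative for $s>0$ and positive for $s<0$. These properties are invariant under the reflection $s\mapsto-s$.

For $s>0$ let $m(s)=\min_{[0,s]}\varphi\leq0$. We claim that
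\begin{equation}\label{eq:claim}
\varphi(t)<s\quad\text{for all }t\in[m(s),0].
\end{equation}
This is trivial for $t=0$. Otherwise $t=\varphi(s')$ for some $s'\in(0,s]$, and $\varphi(t)=\varphi(\varphi(s'))<s'\leq s$. It follows that $\varphi$ maps $[m(s),s]$ into itself. By reflection, every orbit stays in a compact interval. Its set $\omega$ of accumulation points is thus compact and satisfies $\varphi(\omega)=\omega$.

Assume $M=\max\omega>0$. Then $M=\varphi(t)$ for some $t\in\omega$, which must be negative. Likewise, the negative number $\min\omega$ is the image of a point in $(0,M]$. Hence $m(M)\leq\min\omega\leq t<0$, and \eqref{eq:claim} contradicts $\varphi(t)=M$. Thus $\max\omega\leq0$, and reflection gives $\omega=\{0\}$.
\end{proof}

\section{Global stability of the MPRK22(1) scheme}\label{sec:one}

In this section $\alpha=1$, so that $\tau(r)=\frac12(1+r)$. We first assume that there is a steady state $\by^*>\bzero$ and use the notation \eqref{eq:L}. For one step of the scheme we define
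\[
x_i=\frac{y_i^n}{y_i^*},\qquad u_i=\frac{y_i^{(2)}}{y_i^*},\qquad z_i=\frac{y_i^{n+1}}{y_i^*},\qquad r_i=\frac{x_i}{u_i},\qquad w_i=\frac{1+r_i}2z_i,
\]
and let $\widetilde\bu$ be the scaled stage vector of the following step. All these quantities are positive, and \eqref{eq:scheme} becomes
\begin{equation}\label{eq:step}
\bL\bu=\bu-\bx,\qquad \bL\bw=\bz-\bx,\qquad \bL\widetilde\bu=\widetilde\bu-\bz .
\end{equation}

We shall bound the change of $\frac12\langle\bx,\bx\rangle$ by Lemma~\ref{lem:tools}~b). This leaves a defect in components with small $r_i$. The defect is absorbed by a second term in the Lyapunov function, which acts as a storage function in the sense of Willems \cite{Wil72}. To control this term at the new time level we need two a priori bounds.

\begin{lem}\label{lem:bounds}
We have $\bw\leq\frac54\bu$ and $\widetilde\bu\leq\frac{15}4\bu-\frac94\bw$.
\end{lem}
\begin{proof}
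The matrix $\bD=\diag(\frac12(1+r_i))$ satisfies $(\bD^{-1}-\bL)\bw=\bx$ and
\[
\bigl((\bD^{-1}-\bL)\bu\bigr)_i=\Bigl(\frac2{1+r_i}-1+r_i\Bigr)u_i=\frac{1+r_i^2}{1+r_i}u_i\geq\frac45r_iu_i=\frac45x_i,
\]
because $r^2-4r+5>0$. Lemma~\ref{lem:tools}~a) gives the first bound. Next, \eqref{eq:step} yields
\[
\bigl((\bI-\bL)(\widetilde\bu+\tfrac94\bw-\tfrac{15}4\bu)\bigr)_i=\tfrac94w_i-\tfrac54z_i-\tfrac32x_i=\tfrac18(9r_i-1)z_i-\tfrac32r_iu_i .
\]
This is negative if $r_i\leq\frac19$. Otherwise we insert the first bound in the form $z_i\leq\frac{5u_i}{2(1+r_i)}$ and obtain the upper bound
\[
-\frac{24r_i^2-21r_i+5}{16(1+r_i)}u_i<0 .
\]
The second claim again follows from Lemma~\ref{lem:tools}~a).
\end{proof}

The points $(u_i,w_i)$ thus lie in the convex cone $K=\{(u,w)\mid0<w\leq\frac54u\}$. On $K$ we define the function
\begin{equation}\label{eq:F}
F(u,w)=\begin{cases}
\frac{13}{192}u^2+\frac5{12}w^2+\frac12(u-2w)_+^2,&w\leq\frac34u,\\[4pt]
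\frac12w^2+\frac12(w-u)^2+\frac2{3u}(w-u)^3,&w\geq\frac34u,
\end{cases}
\end{equation}
which is homogeneous of degree two.

\begin{lem}\label{lem:convex}
The function $F$ is $\mathcal C^1$, and $F-\frac1{16}u^2$ is convex on $K$.
\end{lem}
\begin{proof}
With $q=w/u-1\in[-\frac14,\frac14]$, the second branch has the derivatives
\begin{equation}\label{eq:gradF}
\partial_uF=-u\bigl(q+2q^2+\tfrac23q^3\bigr),\qquad \partial_wF=u(1+2q+2q^2).
\end{equation}
At $(1,\frac34)$ both branches have the value $\frac{29}{96}$ and the gradient $(\frac{13}{96},\frac58)$. By homogeneity, $F$ is $\mathcal C^1$, and it suffices to check convexity for each branch. For the first one it follows from $\frac{13}{192}>\frac1{16}$. For the second one, the Hessian of $F-\frac1{16}u^2$ in the coordinates $(u,w-u)$ is
\[
\begin{pmatrix}\frac78+\frac43q^3&1-2q^2\\1-2q^2&2+4q\end{pmatrix}.
\]
Its upper left entry is at least $\frac{41}{48}$. The determinant is at least $\frac{41}{48}\cdot\frac65-1>0$ for $q\geq-\frac15$, and at least $\frac{41}{48}-(\frac{23}{25})^2>0$ for $q\leq-\frac15$.
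\end{proof}

The core of the argument is the following inequality in two real variables.

\begin{lem}\label{lem:key}
Let $r,\zeta>0$ be such that $v=\frac12(1+r)\zeta\leq\frac54$, and set
\begin{gather*}
\Phi(r,\zeta)=\partial_uF(1,v)(1-r)+\partial_wF(1,v)(\zeta-r)+\tfrac12(r^2-\zeta^2),\\
k(r)=\tfrac2{25}\bigl(1-\tfrac92r\bigr)_+^2,\qquad C(\zeta)=\tfrac98\bigl(1-\tfrac32\zeta\bigr)_+^2 .
\end{gather*}
Then $\Phi(r,\zeta)+k(r)\geq C(\zeta)$.
\end{lem}
\begin{proof}
We begin with explicit formulas. For $v\geq\frac34$ put
\[
q=v-1\in[-\tfrac14,\tfrac14],\qquad d=1-r,\qquad e=\zeta-1=\frac{2q+d}{1+r},\qquad\rho=\frac{r(r+2)}{1+r}.
\]
From \eqref{eq:gradF} we get $\Phi=qd+2qe+2q^2e+\frac12(d^2-e^2)-\frac23q^3d$, which can be written as
\begin{equation}\label{eq:Phi1}
\Phi=\frac{e^2}2\bigl(r(r+2)+2q(1+r)\bigr)-\frac23q^3d=\frac{(2q+d)^2}2\cdot\frac{\rho+2q}{1+r}-\frac23q^3d .
\end{equation}
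For $v\leq\frac34$ we find $\Phi=Q+(1-2v)_+(1+r-2\zeta)$, where
\begin{equation}\label{eq:Q}
Q(r,\zeta)=\tfrac{13}{96}-\tfrac1{12}\zeta^2-\bigl(\tfrac{13}{96}+\tfrac5{12}\zeta(1-\zeta)\bigr)r+\bigl(\tfrac12-\tfrac5{12}\zeta\bigr)r^2 .
\end{equation}
Note that $C(\zeta)=0$ for $\zeta\geq\frac23$, and $C(\zeta)\leq\frac9{2048}<\frac1{100}$ for $\zeta\geq\frac58$.

\smallskip\noindent\emph{Step 1: $\Phi+k\geq0$ for $v\geq\frac34$.}
Let $qd>0$. If $q>0$ and $r<1$, then $\frac{\rho+2q}{1+r}\geq q$. If $q<0$ and $r>1$, then $\frac{\rho+2q}{1+r}\geq\frac34+q\geq\abs q$. In both cases $(2q+d)^2\geq8qd$ gives $\Phi\geq qd\,(4\abs q-\frac23q^2)\geq0$. If $qd\leq0$ and $\rho+2q\geq0$, then both terms in \eqref{eq:Phi1} are nonnegative.

It remains to treat $s:=-2q>\rho$. As $s\leq\frac12$, we have $r<\frac13$ and hence $\rho\geq\frac74r$. Put $X=s-\frac74r>0$ and $Y=1-s-\frac{11}4r$. The inequality of arithmetic and geometric means shows $s^3\geq\frac{27}4(\frac74r)^2X$. Together with $\frac98(1-r^2)\geq1$, this leads to
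\[
-\Phi\leq\frac{(1-r-s)^2X}{2(1+r)}-\frac{s^3(1-r)}{12}\leq\frac{X\bigl((1-r-s)^2-(\frac74r)^2\bigr)}{2(1+r)}=\frac{XY(Y+\frac72r)}{2(1+r)} .
\]
Since $Y+\frac72r=1-s+\frac34r>0$, we may assume $Y>0$. Then $M=X+Y=1-\frac92r$ is positive, so $r<\frac29$. With $XY^2\leq\frac4{27}M^3$ and $XY\leq\frac14M^2$ we arrive at
\[
-\Phi\leq M^2\,\frac{\frac4{27}+\frac5{24}r}{2(1+r)}\leq\frac2{25}M^2=k(r),
\]
where the last inequality is equivalent to $\frac{29}{600}r\leq\frac8{675}$ and holds for $r\leq\frac29$.

\smallskip\noindent\emph{Step 2: the claim for $v\geq\frac34$.}
By Step 1 we may assume $\zeta<\frac23$. Then $r>\frac54$, $e^2\geq\frac19$ and $C(\zeta)\leq\frac98e^2$. Using $q\geq-\frac14$ in \eqref{eq:Phi1} and $r^2+\frac32r-\frac{11}4\geq r-1$, we obtain
\[
\Phi-C\geq\frac{e^2}2\Bigl(r^2+\frac32r-\frac{11}4\Bigr)-\frac{r-1}{96}\geq\frac{r-1}{18}-\frac{r-1}{96}>0 .
\]

\smallskip\noindent\emph{Step 3: the claim for $v\leq\frac12$.}
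Here $\zeta<1$ and $r\leq r_*:=(1-\zeta)/\zeta$. Moreover, $\Phi$ equals $\Sigma(r)=c_0+c_1r+c_2r^2$ with
\[
c_0=\tfrac{109}{96}-3\zeta+\tfrac{23}{12}\zeta^2,\qquad c_1=\tfrac{83}{96}-\tfrac{29}{12}\zeta(1-\zeta)>0,\qquad c_2=\tfrac12-\tfrac{17}{12}\zeta .
\]
From $\frac1{2\zeta}\geq2-2\zeta$ we see that
\[
\Lambda:=c_1+c_2r_*=\tfrac1{2\zeta}-\tfrac{101}{96}-\zeta+\tfrac{29}{12}\zeta^2\geq\tfrac{91}{96}-3\zeta+\tfrac{29}{12}\zeta^2>0,
\]
the last quadratic having a negative discriminant. Hence $\Sigma\geq c_0$ on $[0,r_*]$. For $\zeta\leq\frac58$ this gives
\begin{equation}\label{eq:smallzeta}
\Sigma(r)-C(\zeta)\geq c_0-C(\zeta)=\tfrac1{96}(1+36\zeta-59\zeta^2)>0,\qquad 0\leq r\leq r_* .
\end{equation}

Now let $\zeta\geq\frac58$, so that $c_2<0$. It suffices to show $\Sigma+k\geq\frac1{100}$. Minimizing over $\zeta\in\R$ yields
\[
\Sigma(0)\geq\tfrac{109}{96}-\tfrac{27}{23}>-\tfrac1{25},\qquad
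\Sigma(\tfrac16)=\tfrac{745}{576}-\tfrac{1487}{432}\zeta+\tfrac{167}{72}\zeta^2>0.016 .
\]
The concave function $\Sigma(r)+\frac1{20}(1-6r)$ therefore exceeds $\frac1{100}$ on $[0,\frac16]$. On this interval we also have $k(r)-\frac1{20}(1-6r)=\frac3{100}(1-14r+54r^2)>0$, which settles the case $r\leq\frac16$. For $\frac16\leq r\leq r_*$ we use
\[
\Sigma(r)-\Sigma(\tfrac16)=(r-\tfrac16)\bigl(c_1+(r+\tfrac16)c_2\bigr)\geq(r-\tfrac16)\bigl(\Lambda+\tfrac16c_2\bigr).
\]
The function $\Lambda+\frac16c_2=\frac1{2\zeta}-\frac{31}{32}-\frac{89}{72}\zeta+\frac{29}{12}\zeta^2$ is convex in $\zeta$. At $\zeta=\frac58$ its value exceeds $0.002$ and its derivative exceeds $0.5$. Thus it is positive for $\zeta\geq\frac58$, and $\Sigma(r)\geq\Sigma(\frac16)>\frac1{100}$.

\smallskip\noindent\emph{Step 4: the claim for $\frac12\leq v\leq\frac34$.}
Here $\Phi=Q$. For $\zeta\leq\frac3{2(1+r)}$ we have
\[
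\partial_\zeta Q=\tfrac16(5r-1)\zeta-\tfrac5{12}r(1+r)\leq\frac{3(5r-1)_+-5r(1+r)^2}{12(1+r)}<0,
\]
because $10r^2-10r+3>0$. So $Q$ is not smaller than its value at $v=\frac34$ with the same $r$, and Step 1 gives $Q+k\geq0$. This proves the claim for $\zeta\geq\frac23$. For $\frac58\leq\zeta\leq\frac23$, formula \eqref{eq:Q} shows
\[
Q\geq\tfrac{13}{96}-\tfrac1{27}-\tfrac{23}{96}r+\tfrac29r^2>0.03>C(\zeta).
\]
Finally, let $\zeta\leq\frac58$. For all $r\geq r_*\geq\frac35$ we have $\partial_rQ\geq\frac{23}{96}(2r-1)>0$. Since $v\geq\frac12$ means $r\geq r_*$, we conclude from \eqref{eq:smallzeta} that $Q(r,\zeta)\geq Q(r_*,\zeta)=\Sigma(r_*)>C(\zeta)$.
\end{proof}

We can now state the main result. For $\by^*>\bzero$ we write $\norm\bv_*^2=\sum_iv_i^2/y_i^*$.

\begin{thm}\label{thm:main}
Apply MPRK22(1) with an arbitrary step size $\dt>0$ and an arbitrary initial value $\by^0>\bzero$ to a system \eqref{eq:lin} of arbitrary size.
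\begin{enumerate}
\item For every steady state $\by^*>\bzero$, the function
\[
V(\by)=\frac12\norm{\by-\by^*}_*^2+\frac2{25}\Bigl\lVert\Bigl((\bI-\dt\bA)^{-1}\by-\frac92\by\Bigr)_+\Bigr\rVert_*^2
\]
is nonincreasing along the iterates, and
\begin{equation}\label{eq:uniform}
\norm{\by^n-\by^*}_*\leq\frac{\sqrt{29}}5\norm{\by^0-\by^*}_*\qquad\text{for all }n\geq0 .
\end{equation}
In particular, $\by^*$ is Lyapunov stable.
\item Whether or not a positive steady state exists, there are $c>0$ and $\mu\in(0,1)$, depending on $\bA$, $\dt$ and $\by^0$, with $\norm{\by^n-\bP\by^0}\leq c\mu^n$ for all $n\geq0$. In particular, the scheme is globally convergent.
\end{enumerate}
\end{thm}
\begin{proof}
a) Let $\zeta_i=z_i/u_i$. Since $\langle\bone,\bz\rangle=\langle\bone,\bx\rangle$, we have
\[
V(\by^n)-V(\by^{n+1})=\sum_iy_i^*\Bigl(\tfrac12(x_i^2-z_i^2)+u_i^2k(r_i)-\tfrac2{25}\bigl(\widetilde u_i-\tfrac92z_i\bigr)_+^2\Bigr).
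\]
Lemma~\ref{lem:bounds} and $w_i\geq\frac12z_i$ give $\widetilde u_i-\frac92z_i\leq\frac{15}4u_i(1-\frac32\zeta_i)$. Hence $\frac2{25}(\widetilde u_i-\frac92z_i)_+^2\leq u_i^2C(\zeta_i)$. Furthermore, \eqref{eq:step} and the homogeneity of $F$ imply
\[
\tfrac12(x_i^2-z_i^2)=u_i^2\Phi(r_i,\zeta_i)-\partial_uF(u_i,w_i)(\bL\bu)_i-\partial_wF(u_i,w_i)(\bL\bw)_i .
\]
By Lemma~\ref{lem:convex} we may apply Lemma~\ref{lem:tools}~b) to $G=F-\frac1{16}u^2$. Together with Lemma~\ref{lem:key}, this yields
\begin{equation}\label{eq:decay}
V(\by^n)-V(\by^{n+1})\geq\sum_iy_i^*u_i^2\bigl(\Phi(r_i,\zeta_i)+k(r_i)-C(\zeta_i)\bigr)+\tfrac18\mathcal E(\bu)\geq\tfrac18\mathcal E(\bu)\geq0 .
\end{equation}
From $\bx-\bone=(\bu-\bone)-\bL\bu$ we obtain
\[
\langle\bx-\bone,\bx-\bone\rangle=\langle\bu-\bone,\bu-\bone\rangle+2\mathcal E(\bu)+\langle\bL\bu,\bL\bu\rangle\geq\langle\bu-\bx,\bu-\bx\rangle .
\]
As $(u_i-\frac92x_i)_+\leq\abs{u_i-x_i}$, it follows for all $\by>\bzero$ that
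\begin{equation}\label{eq:equiv}
\tfrac12\norm{\by-\by^*}_*^2\leq V(\by)\leq\tfrac{29}{50}\norm{\by-\by^*}_*^2 .
\end{equation}
Combining \eqref{eq:decay} and \eqref{eq:equiv} gives \eqref{eq:uniform}.

\smallskip
b) First, let $\bA$ be irreducible. Then there is a unique steady state $\by^*>\bzero$ with $\bone^T\by^*=1$, and $\mathcal E$ is positive definite on $\{\bv\mid\langle\bone,\bv\rangle=0\}$. The matrix $(\bI-\bL)^{-1}$ maps this subspace bijectively onto itself and sends $\bx-\bone$ to $\bu-\bone$. Thus there is a $\gamma>0$ with $\mathcal E(\bu)\geq\gamma\norm{\by^n-\by^*}_*^2$ whenever $\bone^T\by^n=1$. The function
\[
W(\by)=\Bigl(\tfrac12\norm{\by-(\bone^T\by)\by^*}_*^2+\tfrac2{25}\bigl\lVert\bigl((\bI-\dt\bA)^{-1}\by-\tfrac92\by\bigr)_+\bigr\rVert_*^2\Bigr)^{1/2}
\]
is Lipschitz continuous and homogeneous of degree one, and $W^2=V$ for $\bone^T\by=1$. By \eqref{eq:decay}, \eqref{eq:equiv} and the homogeneity of $\bg$, there is a $\mu_0<1$ with
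\begin{equation}\label{eq:contract}
W(\bg(\by))\leq\mu_0W(\by)\qquad\text{for all }\by>\bzero .
\end{equation}
This proves b) for irreducible matrices.

For general $\bA$, we split the indices into the closed communicating classes of the Markov chain and the set $\cT$ of transient indices. For a closed class $\cC$ we have $a_{ij}=0$ if $j\in\cC$ and $i\notin\cC$, and the block $\bA_{\cC\cC}$ is an irreducible matrix of the type \eqref{eq:lin}. If $\cT\ne\emptyset$, then $\bA_{\cT\cT}$ is invertible with $-\bA_{\cT\cT}^{-1}\geq0$, see \cite[Chapters~6 and~8]{BP94}. The stage equation implies $(1+\dt\abs{a_{ii}})y_i^{(2)}\geq y_i^n$. Hence the diagonal entries of $\bD$ in \eqref{eq:scheme} are at least $\frac12$ and bounded uniformly in $n$.

We multiply the transient rows of the update in \eqref{eq:scheme} by the positive vector $\mathbf h^T=-\bone^T\bA_{\cT\cT}^{-1}$ and get
\[
\mathbf h^T\by_\cT^{n+1}+\tfrac12\dt\,\bone^T\by_\cT^{n+1}\leq\mathbf h^T\by_\cT^n .
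\]
Therefore $\by^n_\cT=\mathcal O(\mu_1^n)$ for some $\mu_1<1$. The same bound holds for $\by_\cT^{(2)}=(\bI-\dt\bA_{\cT\cT})^{-1}\by^n_\cT$. On a closed class $\cC$ the scheme reads
\[
\by_\cC^{(2)}=(\bI-\dt\bA_{\cC\cC})^{-1}(\by_\cC^n+\mathbf p^n),\qquad
\by_\cC^{n+1}=(\bI-\dt\bA_{\cC\cC}\bD_\cC)^{-1}(\by_\cC^n+\widetilde{\mathbf p}^n),
\]
with nonnegative inflows $\mathbf p^n,\widetilde{\mathbf p}^n=\mathcal O(\mu_1^n)$. Both inverses are column stochastic, and the first one has positive entries. In particular, $\bone^T\by_\cC^n$ is positive, nondecreasing and bounded. The stage vector is thus bounded away from zero uniformly in $n$, with or without $\mathbf p^n$. Omitting $\mathbf p^n$ therefore changes $\bD_\cC$ by $\mathcal O(\mu_1^n)$, and the resolvent identity gives
\[
\by_\cC^{n+1}=\bg_\cC(\by_\cC^n)+\mathcal O(\mu_1^n),
\]
where $\bg_\cC$ is the MPRK22(1) map of $\bA_{\cC\cC}$. For the function $W$ belonging to this block, \eqref{eq:contract} yields $W(\by_\cC^{n+1})\leq\mu_0W(\by_\cC^n)+\mathcal O(\mu_1^n)$. So $W(\by_\cC^n)$ tends to zero geometrically, and with it $\bA_{\cC\cC}\by_\cC^n$.

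Altogether, $\bA(\by^n-\bP\by^0)=\bA\by^n$ tends to zero geometrically. Since $\by^n-\bP\by^0\in\im\bA$ and $\bA$ is injective on $\im\bA$, the assertion follows.
\end{proof}

\begin{rem}
The theorems of \cite{IKM22a,IKM22b} provide unspecified neighborhoods of $\by^*$, which may depend on $\bA$ and $\dt$. For $\alpha=1$, Theorem~\ref{thm:main} replaces them by the whole positive orthant. No symmetry or detailed balance of $\bA$ is needed. As the constant in \eqref{eq:uniform} is universal, the estimate holds uniformly in the mesh size and in $\dt$ for semidiscretizations of the form \eqref{eq:lin} with a positive steady state, such as the first order upwind method for periodic advection.
\end{rem}

\section{Global stability of MPRK22($\alpha$) schemes in two dimensions}\label{sec:two}

We now consider \eqref{eq:2x2} for all $\alpha\geq\frac12$. If $ab=0$, global convergence is known from \cite[Section~3.1]{IKM22a}, so let $a,b>0$. By homogeneity we may assume $y_1^0+y_2^0=1$. The steady state is then $\bpi=(b,a)^T/(a+b)$. We set
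\[
\kappa=\dt(a+b),\qquad \beta=\frac1\alpha-1\in(-1,1],\qquad \alpha^*=\frac{\sqrt5-1}2 .
\]
Since $\alpha^*(1+\alpha^*)=1$, the condition $\alpha\geq\alpha^*$ is equivalent to $\beta\leq\alpha^*$. From \cite[Section~3]{IKM22a} we take the fact that the eigenvalue in Theorem~\ref{thm:coppel} is
\begin{equation}\label{eq:R}
R=\frac{2+2\alpha\kappa-\kappa^2}{2(1+\kappa)(1+\alpha\kappa)}\in(-1,1).
\end{equation}
It therefore remains to find out when points of period two exist.

The weight \eqref{eq:tau} and the quotient $h(r)=\tau(r)/r$ satisfy
\begin{equation}\label{eq:h}
\tau(r)=\tfrac12r^\beta\bigl((1-\beta)r+1+\beta\bigr),\qquad h'(r)=\tfrac12(1-\beta)r^{\beta-2}(\beta r-1-\beta).
\end{equation}
As before, let $x_i=y_i^n/\pi_i$ and $z_i=y_i^{n+1}/\pi_i$, so that $\bpi^T\bx=\bpi^T\bz=1$. Here $\bL=\kappa(\bone\bpi^T-\bI)$. Hence the scaled stage values are $u(x_i)$ and the weights are $\theta(x_i)$, where
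\[
u(x)=\frac{x+\alpha\kappa}{1+\alpha\kappa},\qquad r(x)=\frac x{u(x)},\qquad\theta(x)=\tau(r(x)).
\]
Both $u(x)$ and $r(x)$ are increasing in $x$ and lie between $1$ and $x$. The update in \eqref{eq:scheme} becomes
\begin{equation}\label{eq:step2}
\theta(x_i)z_i+\frac{z_i-x_i}\kappa=\gamma:=\pi_1\theta(x_1)z_1+\pi_2\theta(x_2)z_2,\qquad i=1,2 .
\end{equation}
Solving for $z_1$, we obtain the map
\begin{equation}\label{eq:phi}
z_1=\varphi_\kappa(x_1)=\frac{x_1/\kappa+\theta(x_2)}{1/\kappa+\pi_2\theta(x_1)+\pi_1\theta(x_2)},\qquad x_2=\frac{1-\pi_1x_1}{\pi_2},
\end{equation}
of the interval $(0,1/\pi_1)$ into itself.

\begin{lem}\label{lem:cycle}
The only fixed point of $\varphi_\kappa$ is $1$. Let $\Psi(x)=(\theta(x)+2/\kappa)/x$. If $\varphi_\kappa$ has a point of period two, then there are numbers $0<Z_i<1<X_i<1/\pi_i$, $i=1,2$, with
\begin{gather}
\pi_1(X_1+Z_1)+\pi_2(X_2+Z_2)=2,\label{eq:c1}\\
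Z_1\theta(X_1)+X_1\theta(Z_1)=Z_2\theta(X_2)+X_2\theta(Z_2)=:S,\label{eq:c2}\\
X_1Z_1\bigl(\Psi(X_1)-\Psi(Z_1)\bigr)=-X_2Z_2\bigl(\Psi(X_2)-\Psi(Z_2)\bigr).\label{eq:c3}
\end{gather}
\end{lem}
\begin{proof}
Since $r\tau(r)$ is increasing, $x\theta(x)=u(x)r(x)\tau(r(x))$ is greater than $1$ for $x>1$ and less than $1$ for $x<1$. Let $x_1>1>x_2$. If $z_1\geq x_1$, then $z_2\leq x_2$, and \eqref{eq:step2} gives the contradiction $1<x_1\theta(x_1)\leq\gamma\leq x_2\theta(x_2)<1$. Thus $x_1>1$ implies $z_1<x_1$. By symmetry, $x_1<1$ implies $z_1>x_1$. This proves the first claim. It also shows that the two points of an orbit of period two lie on opposite sides of $1$.

We may hence label such an orbit as $\bx=(X_1,Z_2)^T$ and $\bz=(Z_1,X_2)^T$, and conservativity gives \eqref{eq:c1}. Besides \eqref{eq:step2}, we have $\theta(z_i)x_i+(x_i-z_i)/\kappa=\widetilde\gamma$ with $\widetilde\gamma$ independent of $i$. The sum of the two equations gives \eqref{eq:c2}. Their difference is $x_iz_i(\Psi(x_i)-\Psi(z_i))=\gamma-\widetilde\gamma$, which gives \eqref{eq:c3}.
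\end{proof}

\begin{lem}\label{lem:nocycle}
If $\alpha=\frac12$ or $\alpha\geq\alpha^*$ or $a=b$, then $\varphi_\kappa$ has no point of period two.
\end{lem}
\begin{proof}
We have $\Psi(x)=h(r(x))/u(x)+2/(\kappa x)$. By \eqref{eq:h}, $h$ is always nonincreasing on $(0,2]$, and it is nonincreasing on $(0,\infty)$ if $\beta\leq0$ or $\beta=1$. So $\Psi$ is strictly decreasing on the respective interval. The two sides of \eqref{eq:c3} then have opposite signs if $\beta\leq0$, if $\beta=1$, or if $a=b$, since in the last case $X_i<2$.

Let $0<\beta\leq\alpha^*$, and suppose that a point of period two exists. Now $\tau$ is increasing, so that
\[
\theta(X)\leq\tau(X)\quad\text{for }X\geq1,\qquad\tau(Z)\leq\theta(Z)\leq1\quad\text{for }Z\leq1 .
\]
The value $h(4)=4^\beta(5-3\beta)/8$ increases with $\beta\in[0,\frac23]$, because its logarithmic derivative is at least $\ln4-1$. At $\beta=\frac23$ its cube is $\frac{27}{32}$. Hence $h(4)<1=h(1)$. As $h$ first decreases and then increases, we get $h\geq1$ on $(0,1]$ and $h\leq1$ on $[1,4]$.

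By \eqref{eq:c3}, one of the pairs $(X_i,Z_i)$ satisfies $\Psi(X_i)\geq\Psi(Z_i)$. We call it $(X,Z)$ and denote the other pair by $(X',Z')$. Then
\begin{equation}\label{eq:hXZ}
h(X)\geq\frac{\theta(X)}X>\frac{\theta(Z)}Z\geq h(Z)\geq1 .
\end{equation}
Therefore $X>4$ and $S>2X\theta(Z)\geq2X\tau(Z)\geq(1+\beta)XZ^\beta$. Next, \eqref{eq:c1} implies $X'+Z'<2$. Thus $\theta(X')\leq\tau(X')\leq X'$, and
\[
S\leq Z'X'+X'\leq X'(3-X')\leq\tfrac94 .
\]
The two bounds for $S$ give $Z^{-\beta}>\frac49(1+\beta)X$. With $m=(1-\beta)/\beta\geq\alpha^*\geq\beta$, we conclude
\[
h(Z)\geq\frac{1+\beta}2\bigl(Z^{-\beta}\bigr)^m>B\Bigl(\frac X4\Bigr)^m,\qquad B=\frac{1+\beta}2\Bigl(\frac{16(1+\beta)}9\Bigr)^m .
\]
If $\beta\leq\frac13$, then $m\geq2$ and $B\geq\frac12(\frac{16}9)^2>1$. If $\beta\geq\frac13$, then $m>\frac12$ gives $B^2\geq\frac49\cdot\frac{64}{27}>1$. On the other hand, $h(r)/r^\beta$ is decreasing, and so
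\[
h(X)\leq h(4)(X/4)^\beta\leq(X/4)^m<h(Z).
\]
This contradicts \eqref{eq:hXZ}.
\end{proof}

For the remaining parameters, the basin of attraction can be an arbitrarily small part of the segment $y_1+y_2=1$.

\begin{lem}\label{lem:counter}
Let $\frac12<\alpha<\alpha^*$ and $0<\eta<\frac12$. There are $a,b>0$ such that the following holds for all sufficiently large $\dt$. The scheme has an orbit of period two, and its iterates do not converge to $\bpi$ for any initial value with $y_1^0+y_2^0=1$ and $\eta\leq y_1^0\leq1-\eta$.
\end{lem}
\begin{proof}
We have $0<\beta<1$ and $\beta(1+\beta)>1$. Let $a=\pi_2$ and $b=\pi_1$, so that $\kappa=\dt$. For $\kappa\to\infty$, the maps \eqref{eq:phi} converge locally uniformly on $(0,1/\pi_1)$ to
\[
\varphi_\infty(x_1)=\frac{\tau(x_2)}{\pi_2\tau(x_1)+\pi_1\tau(x_2)} .
\]
This is a continuous and strictly decreasing map of $(0,1/\pi_1)$ into itself. For $\pi_1\to0$ it converges locally uniformly on $(0,\infty)$ to $\chi=1/\tau$.

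By \eqref{eq:h}, $\tau(s)$ is of exact order $s^{1+\beta}$ as $s\to\infty$ and of exact order $s^\beta$ as $s\to0$. Hence $\chi(\chi(s))$ is of exact order $s^{\beta(1+\beta)}$ as $s\to\infty$. We choose $s_0>1$ with $\chi(\chi(s_0))>s_0$. Then we fix $\pi_1<\eta/s_0$ so small that $\varphi_\infty(\varphi_\infty(s_0))>s_0$.

Next, let $x_1\to1/\pi_1$, that is, $x_2\to0$. After one step of the limit map, the first component is of exact order $x_2^\beta$. After two steps, the second component is of exact order $x_2^{\beta^2}$. Since $\beta<1$, this exceeds $x_2$ when $x_2$ is small. So there is an $s_1$ with $1-\eta<\pi_1s_1<1$ and $\varphi_\infty(\varphi_\infty(s_1))<s_1$.

The increasing map $\varphi_\infty\circ\varphi_\infty$ thus sends $J=[s_0,s_1]$ into its interior. By locally uniform convergence, $\varphi_\kappa\circ\varphi_\kappa$ maps $J$ into itself for all large $\kappa$. It has a fixed point in $J$, which has period two because $1\notin J$. For the stated initial values we have $y_1^0/\pi_1\in J$. Consequently, $y_1^{2n}\geq s_0\pi_1>\pi_1$ for all $n$.
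\end{proof}

Theorem~\ref{thm:coppel}, formula \eqref{eq:R} and Lemmas~\ref{lem:cycle}--\ref{lem:counter} together give the following classification.

\begin{thm}\label{thm:2d}
Let $\alpha\geq\frac12$. The MPRK22($\alpha$) scheme is globally convergent for all systems \eqref{eq:2x2} and all $\dt>0$ if and only if
\[
\alpha=\frac12\qquad\text{or}\qquad\alpha\geq\frac{\sqrt5-1}2 .
\]
For $a=b$ it is globally convergent for all $\alpha\geq\frac12$ and all $\dt>0$.
\end{thm}

\begin{rem}\label{rem:N}
The experiments in \cite{IKMS23} were performed with $a=b$, which explains why they show no failure for $\alpha\geq\frac12$. The counterexample extends to irreducible systems of every size $N\geq2$. Take $\bA=\bpi\bone^T-\bI$ with $\bpi>\bzero$ and $\bone^T\bpi=1$. Then the set $x_2=\dots=x_N$ is invariant, and on it the scheme reduces to \eqref{eq:phi} with $\pi_2$ replaced by $1-\pi_1$.
\end{rem}

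\section{A numerical example}\label{sec:example}

We illustrate Lemma~\ref{lem:counter} with
\[
\alpha=\tfrac59,\qquad a=9999,\qquad b=1,\qquad\dt=10 .
\]
The Runge--Kutta parameters $a_{21}=\frac59$, $b_1=\frac1{10}$ and $b_2=\frac9{10}$ are positive, and $\tau(r)=\frac1{10}r^{4/5}(r+9)$. The steady state has $\pi_1=10^{-4}$. It is locally attractive, since $R\approx-0.9$. Nevertheless, evaluating \eqref{eq:phi} for $\by^0=(0.01,0.99)^T$ gives
\[
y_1^0=10^{-2},\qquad y_1^1\approx2.3\cdot10^{-7},\qquad y_1^2\approx1.4\cdot10^{-2} .
\]
Two steps thus increase $y_1$ at $y_1=10^{-2}$, whereas they decrease it slightly above $\pi_1$. A point of period two lies in between. For the same data, MPRK22(1) converges to $\bpi$ by Theorem~\ref{thm:main}.

\section{Summary and outlook}

The original second order scheme MPRK22(1) is stable and globally convergent for all positive and conservative linear systems and all step sizes, with a universal stability constant. Nonnegative Runge--Kutta parameters alone do not guarantee this behavior. For $\frac12<\alpha<(\sqrt5-1)/2$, the MPRK22($\alpha$) schemes are unconditionally stable near positive steady states but have spurious periodic orbits, and in two dimensions this is the exact range of failure.

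For $N\geq3$, global convergence remains open if $\alpha=\frac12$, or if $\alpha\geq(\sqrt5-1)/2$ and $\alpha\neq1$. Our Lyapunov function uses that $\tau$ is affine, and it depends on $\dt$. Variable step sizes, schemes of higher order and nonlinear PDS are not covered by the present analysis.

\end{document}
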